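\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Horseshoes and Labyrinth Walks for the Kolmogorov Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the streamlines of the three-dimensional Kolmogorov flow $(\sin z,\sin x,\sin y)$, which computations have long shown to be chaotic. We prove that this flow has a Smale horseshoe, and hence positive topological entropy and no analytic first integral. Its streamlines perform every nearest-neighbor walk on a planar lattice, and they follow every sufficiently slow curve in that plane at bounded distance. The proof is not computer-assisted. We find a transverse heteroclinic orbit by shooting from a symmetry axis, and we show that a quadratic term creates chaos near the resulting cycle, although the rotations at its saddle-foci cancel exactly.
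\end{abstract}

\tableofcontents

\section{Introduction}

A steady incompressible flow in three dimensions (3D) can have chaotic streamlines even when its velocity field is very simple. Such flows serve as models for the generation of magnetic fields \cite{CG,GP}, for eddy diffusion \cite{WXZ}, and for the propagation of reaction fronts \cite{KLX,SXZ}. Two examples recur throughout this literature, the Arnold--Beltrami--Childress (ABC) flow \cite{Dom} and the Kolmogorov flow.

Most of what is known about chaos in these examples comes from simulations. For ABC flows with one small coefficient, Melnikov's method yields chaotic streamlines \cite{HZD,ZKLH}, and periodic orbits and non-integrability can also be studied perturbatively \cite{SL}. The Kolmogorov flow has no small parameter, so these methods do not reach it. To our knowledge there has been no proof, with or without a computer, that it has positive topological entropy. We give one here.

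\subsection{The Kolmogorov flow}

The streamlines in question are the solutions $X(t)=(x(t),y(t),z(t))$ of
\begin{equation}\label{K}
x'=\sin z,\qquad y'=\sin x,\qquad z'=\sin y,
\end{equation}
viewed in $\R^3$ or on $\T^3=\R^3/2\pi\Z^3$. We write $u$ for the vector field and $\varphi_t$ for its flow. In dynamo theory $u$ is also called the Archontis flow. Thomas \cite{Th} arrived at the same system (with $y$ and $z$ interchanged) from the study of feedback circuits. He observed that its trajectories wander among the equilibria like a random walk, and named this \emph{labyrinth chaos}. Further numerical studies can be found in \cite{BAL,SC}.

Let $d=(1,1,1)$. We will use the maps
\begin{equation}\label{sym}
S(x,y,z)=-(z,x,y),\qquad R(x,y,z)=(-x,y,\pi-z),\qquad X\mapsto X\pm\pi d .
\end{equation}
The map $S$ commutes with the flow, while $R$ and the two translations reverse time. The fixed set of $R$ is the axis $\{x=0,\ z=\pi/2\}$.

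The equilibria are the points of $\pi\Z^3$. The origin is a saddle-focus with eigenvalues $1,\mu,\bar\mu$, where $\mu=e^{2\pi i/3}$. Its unstable manifold is the open diagonal segment between $-\pi d$ and $\pi d$, and its stable manifold $W^s$ is tangent to the plane $x+y+z=0$.

\subsection{Heteroclinic cycles and chaotic orbits}

Our main results, Theorems \ref{horse} and \ref{shadow} below, are the following.
\begin{enumerate}[(i)]
\item The flow on $\T^3$ has a hyperbolic set on which a first return map is conjugate to the full shift on four symbols. It therefore has positive topological entropy, and it has no nonconstant real-analytic first integral.
\item The four symbols are the four steps of a rectangular lattice in the plane $\{x=z\}$. Every bi-infinite walk on this lattice is performed by a streamline.
\item Every curve in this plane with small enough speed is followed for all time, at bounded distance, by a streamline.
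\end{enumerate}

These orbits lie near heteroclinic cycles made of two kinds of connections: diagonal segments, and intersections of two-dimensional invariant manifolds. We find a connection of the second kind by shooting from the axis of $R$. Shooting from a symmetry axis was used to construct ballistic orbits of ABC flows in \cite{MXYZ,XYZ}, and was carried out numerically for \eqref{K} in \cite{KLX}. Here the target is a stable manifold, and we must also prove transversality.

Cycles of this kind between saddle-foci are called Bykov cycles \cite{By}. Typically, an orbit passing at distance $h$ from a stable manifold makes of the order of $\log(1/h)$ revolutions about the one-dimensional connection, and this twisting produces horseshoes. The closest work to ours is that of Labouriau and Rodrigues \cite{LR} and Bessa and Rodrigues \cite{BR}, who treat saddle-foci that turn in opposite directions. Their analysis rests on the linear part of the transition along the one-dimensional connection. For \eqref{K} this part gives no twisting at all, because the symmetries make the two rotations cancel exactly.

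We show that the quadratic terms leave a residual rotation of the form
\[
C\,h^{1/2}\sin\Big(\tfrac{3\sqrt3}{2}\log h+\text{phase}\Big).
\]
The constant $C$ is a multiple of a quotient of Gamma functions and is not zero. The rotation tends to zero with $h$, but it is much larger than $h$ and changes sign infinitely often. This is enough to produce a horseshoe.

\subsection{Applications to transport}

By (iii), one steady flow contains streamlines with every sufficiently small mean velocity in the plane $\{x=z\}$, as well as streamlines whose distance from the origin grows like $t^\beta$ for any prescribed $\beta\in(0,1)$. The symmetry $S$ gives the same statements for the planes $\{x=y\}$ and $\{y=z\}$.

This has a consequence for the G-equation $G_t+Au\cdot\nabla G+|\nabla G|=0$ of turbulent combustion. Xin and Yu \cite{XY} proved that its turbulent flame speed in a unit direction $e$ satisfies
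\[
\lim_{A\to\infty}\frac{s_T(e,Au)}{A}=\max_{X'=u(X)}\ \limsup_{t\to\infty}\frac{e\cdot X(t)}{t}.
\]
No direction is orthogonal to all three planes, so this limit is positive for every $e$. Linear growth of $s_T$ was previously obtained in \cite{KLX} from a numerically located orbit.

Since horseshoes are robust, we also obtain chaos for nearby flows and for Thomas's system with weak damping (Remark \ref{robust}).

\subsection{Organization of the paper}

In \S\ref{sec.het} we construct a transverse heteroclinic orbit. The few numerical inequalities used there involve only values of elementary functions. In \S\ref{sec.diag} we compute the passage of orbits along the diagonal. In \S\ref{sec.horse} we combine the two and prove (i)--(iii). Some open questions are collected in \S\ref{sec.conc}.

\section{Heteroclinic orbits through the symmetry axis}
\label{sec.het}

We look for an orbit that starts on the axis of $R$ and spirals into the origin. Such an orbit crosses the coordinate planes in cyclic order, and we call the part between two consecutive crossings a \emph{turn}. Thanks to the symmetry $S$, all turns are described by one map.

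\subsection{A turn map and two barriers}

Put $Y=-y$ and consider
\begin{equation}\label{turn}
x'=\sin z,\qquad Y'=-\sin x,\qquad z'=-\sin Y,\qquad (x,Y,z)(0)=(0,a,b).
\end{equation}
Let $T$ be the first zero of $z$, and define
\[
M(a,b)=(\hat a,\hat b)=(x(T),Y(T)).
\]
Since $S(\hat a,-\hat b,0)=(0,-\hat a,\hat b)$, successive turns correspond to iterates of $M$.

\begin{lemma}\label{barrier}
The map $M$ is defined and continuous for $0<b\le a\le1.35$. On $(0,T]$ the function $x$ increases, $Y$ and $z$ decrease, and $0<x<b-z$ and $Y>z$. Moreover, the following hold.
\begin{enumerate}[(a)]
\item If $b=a$, then $\hat b<\sin\hat a$.
\item If $b=\sin a$, then $\hat b>\hat a$.
\item If $b\ge\sin a$ and $\hat b\ge\sin\hat a$, then $z+\sin x\le Y$ on $[0,T]$, and we have $T\ge1$ and $\sin\hat a\le\frac23a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y>z>0$ for small $t>0$. As long as this holds, $(x+z)'=\sin z-\sin Y<0$, so $0<x<b-z$. Using $z$ as the variable of integration,
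\[
\cos Y=\cos a+\int_z^b\sin x\,dz<\cos b+1-\cos(b-z)\le\cos z,
\]
where the last step is the concavity of the cosine on $[0,b]$. So $Y$ cannot reach $z$ while $z\ge0$. After a short time $Y'$ is bounded away from zero, and therefore $T<\infty$. As $z'(T)\neq0$, the map $M$ is continuous.

Let $s=\sin x$ and $L_1=z+s-Y$. From $\sin Y\le\sin(z+s)+|L_1|$ and the Cauchy--Schwarz inequality we get
\begin{align*}
L_1'+|L_1|&\ge s-\cos z\sin s-\sin z\,(\cos s-\cos x)\\
&\ge s-\big[\sin^2s+(\cos s-\cos x)^2\big]^{1/2}.
\end{align*}
For $0<x\le1.35$ we have $x\le1.4s$, so $0\le\cos s-\cos x\le s(x-s)\le0.4s^2$. Also $\sin^2s\le s^2-s^4/4$. Thus $L_1'>-|L_1|$ on $(0,T]$, and once $L_1$ is nonnegative it is positive at all later times. This proves (a) and the first claim in (c).

The function $L_2=\sin Y-\sin x-z$ satisfies
\[
L_2'=L_2+(1-\cos Y)\sin x+z-\cos x\sin z>L_2 .
\]
So $L_2(0)=0$ implies $L_2(T)>0$, which is (b).

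Finally, in (c) we have $|z'|\le\sin a\le b$, so $T\ge1$. The function $\sin x(t)$ is concave because $x'$ decreases. Hence
\[
a-\sin\hat a\ge a-\hat b=\int_0^T\sin x\,dt\ge\tfrac12\sin\hat a. \qedhere
\]
\end{proof}

Consider the thin region
\[
E=\{(a,b):\ 0<a\le1.35,\ \sin a\le b\le a\}.
\]
We say that a path \emph{crosses} $E$ if it lies in $E$ and joins the curve $b=\sin a$ to the line $b=a$. By (a), (b) and $0<\hat a<a$, every path crossing $E$ has a subpath whose image under $M$ crosses $E$. By nested intervals, every such path contains a point all of whose iterates $(a_k,b_k)$ lie in $E$.

For this point, $a_k$ decreases and $\sin a_{k+1}\le\frac23a_k$. Since $\sin a>\frac23a$ on $(0,1.35]$, it follows that $a_k\to0$. During the turn starting at $(a_k,b_k)$, which lasts at least unit time, all coordinates are at most $a_k$ in absolute value. So the corresponding orbit lies in $W^s$.

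\subsection{Shooting from the axis}

Now take $b=\pi/2$ in \eqref{turn}, and use $\lambda=-\cos a\in[0,\frac12]$ as the shooting parameter. With $\tau=\pi/2-z$ as the independent variable and $\eta=-\cos Y$, the system becomes
\begin{equation}\label{shoot}
\frac{dx}{d\tau}=g(\eta)\cos\tau,\qquad \frac{d\eta}{d\tau}=-\sin x,\qquad (x,\eta)(0)=(0,\lambda),
\end{equation}
where $g(\eta)=(1-\eta^2)^{-1/2}$. The turn ends at $\tau=\pi/2$. Its endpoint $(a_1,b_1)$ is given by $a_1=x(\pi/2)$ and $\cos b_1=-\eta(\pi/2)$.

Write $\sigma=\sin\tau$ and $c=\cos\tau$. While $|\eta|\le\frac23$ we have $\sigma\le x\le1.35\sigma$. Then $\eta$ decreases, and $\sin x\ge\sin\sigma\ge\max\{\sigma c,\,0.84\sigma\}$. If this is so on all of $[0,\pi/2]$, integration gives
\begin{equation}\label{basic}
0.84c-\cos b_1\le\eta\le\lambda-\tfrac12\sigma^2,\qquad x=\sigma+\int_0^\sigma(g(\eta)-1)\,d\sigma .
\end{equation}
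We will also use the bounds
\begin{equation}\label{gb}
\begin{aligned}
&g-1\le\tfrac12\eta^2+0.48\eta^4\le0.62\eta^2,\quad g^3\le1+2.2\eta^2&&\text{for }|\eta|\le\tfrac12,\\
&g-1\le0.77\eta^2&&\text{for }|\eta|\le\tfrac23 .
\end{aligned}
\end{equation}
They need only be checked at the endpoints, because $g$ and $g^3$ are power series in $\eta^2$ with positive coefficients.

\begin{lemma}\label{cross}
There is $\lambda_1\in(0,\frac12)$ such that for all $\lambda\in[\lambda_1,\frac12]$ the solution of \eqref{shoot} exists on $[0,\pi/2]$ and satisfies $|\eta|<\frac23$, $a_1<1.12$ and $b_1\ge\sin a_1$. We have $b_1=\sin a_1$ for $\lambda=\lambda_1$, and $b_1>a_1$ for $\lambda=\frac12$.
\end{lemma}

\begin{proof}
First let $\lambda=\frac12$. While $|\eta|\le\frac12$ we have $x\le1.155\sigma$. Since
\[
\int_0^{\pi/2}\sin(1.155\sigma)\,d\tau\le1.155-\frac{1.155^3}{9}+\frac{1.155^5}{225}<0.993,
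\]
the solution exists on $[0,\pi/2]$ and $-0.493<\eta\le\frac12$.

Next, $\eta\ge\frac12-1.155(1-c)\ge\frac12-1.155\sigma^2$. It follows that
\[
g\ge1+\tfrac12\eta^2\ge\tfrac78+\tfrac12\eta\ge\tfrac98-0.58\sigma^2,
\]
so $x\ge\frac98\sigma-0.2\sigma^3$ and $\sin x\ge\frac98\sigma-0.44\sigma^3\ge\frac98\sigma c$. This improves the upper bound in \eqref{basic} to $\eta\le\frac12(1-\frac98\sigma^2)$. By \eqref{gb}, the set where $\eta\ge0$ contributes to $\int_0^1(g-1)\,d\sigma$ at most
\[
\frac{\sqrt8}{3}\Big(\frac18\cdot\frac8{15}+\frac{0.48}{16}\cdot\frac{128}{315}\Big)<0.0745 .
\]
Where $\eta<0$ we have $|\eta|\le0.493-0.84c$, and so $\sigma>0.8$. As $d\sigma=-c\,dc/\sigma$, this set contributes at most
\[
\frac{0.62}{0.8}\int_0^\infty(0.493-0.84c)_+^2\,c\,dc=\frac{0.62}{0.8}\cdot\frac{0.493^4}{12\cdot0.84^2}<0.0055 .
\]
Therefore $x\le\min\{1.155\sigma,\ \sigma+0.08\}$, and in particular $a_1\le1.08$.

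The sine of this minimum is a concave function of $\tau$, so the midpoint rule bounds its integral from above. Using the six nodes $\tau=\pi/24,3\pi/24,\dots,11\pi/24$, we find
\[
\int_0^{\pi/2}\sin x\,d\tau\le\frac{\pi}{12}\,(0.151+0.428+0.636+0.767+0.844+0.878)<0.97 .
\]
Hence $\cos b_1<0.47<\cos1.08$, which proves that $b_1>a_1$.

Now decrease $\lambda$ as long as $\lambda>0$, the solution exists with $|\eta|<\frac23$, and $b_1>\sin a_1$. Let $\lambda_1$ be the infimum of these values. Throughout this range $1\le a_1\le1.35$, so $\cos b_1\le\cos(\sin1)<\frac23$. The resulting bound $-\cos(\sin 1)\le\eta\le\frac12$ is uniform, and so it persists at $\lambda_1$. Also $\lambda_1\ge0.84-\frac23>0$ by \eqref{basic} at $\tau=0$. The only remaining possibility is that $b_1=\sin a_1$ at $\lambda_1$.

On $[\lambda_1,\frac12]$, \eqref{basic} gives $-\frac23(1-c)\le\eta\le\frac12c^2$. By \eqref{gb},
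\[
a_1\le1+\frac{0.62}{4}\cdot\frac8{15}+0.77\cdot\frac49\Big(\frac53-\frac\pi2\Big)<1.12 . \qedhere
\]
\end{proof}

A subpath of $\lambda\mapsto(a_1,b_1)$ thus crosses $E$. So there is $\lambda_*\in[\lambda_1,\frac12)$ for which $(a_{k+1},b_{k+1})=M(a_k,b_k)$ defines a sequence in $E$. Let
\[
P=(0,-\arccos(-\lambda_*),\pi/2),\qquad \gamma(t)=\varphi_t(P).
\]
Then $\gamma(t)\to0$ as $t\to\infty$. Since $RP=P$, we also have $\gamma(-t)=R\gamma(t)\to(0,0,\pi)$.

\subsection{Transversality}

Let $p=(p_x,p_y,p_z)$ be a normal vector to $W^s$ along $\gamma$ that solves the adjoint variational equation. If a dot denotes the derivative in \emph{backward} time, then
\begin{equation}\label{adj}
\dot p_x=p_y\cos x,\qquad\dot p_y=p_z\cos y,\qquad\dot p_z=p_x\cos z,\qquad p\cdot u=0 .
\end{equation}
We choose the sign of $p$ so that its direction tends to that of $d$ as $t\to\infty$. After the initial turn all three cosines are positive, so the components of $p$ are positive there.

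\begin{lemma}\label{pos}
All components of $p$ are positive at $P$.
\end{lemma}

\begin{proof}
We work backward along $\gamma$. By Lemma \ref{barrier}(c) and $a_1<1.12$ we have $\sin a_2<\frac34$, so $\kappa:=\cos a_2>0.66$.

\emph{The late turns.} From the turn starting at $(a_2,b_2)$ onward, the cosines in \eqref{adj} lie in $[\kappa,1]$. The cone $\{p:\kappa p_i\le p_j\text{ for all }i,j\}$ is then invariant in backward time. Indeed, by cyclic symmetry there are two kinds of faces to check. Where $p_z=\kappa p_y$ we have $\dot p_z-\kappa\dot p_y\ge\kappa(p_x-p_z)\ge0$, and where $p_y=\kappa p_z$ we have $\dot p_y-\kappa\dot p_z\ge\kappa(p_z-p_x)\ge0$. Since $d$ is interior to the cone, $p$ lies in it during all these turns.

\emph{The turn from $(a_1,b_1)$ to $(a_2,b_2)$.} Apply $S$, so that this turn has the form \eqref{turn} and $(p_x,p_y,p_z)$ is replaced by $(p_z,p_x,p_y)$. In the new coordinates, \eqref{adj} shows that $q=p_x/p_y$ satisfies
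\[
\dot q=\cos x-q\cot Y\,(\sin x+q\sin z).
\]
At the end of the turn we have $q\ge\kappa=\cos x$. We claim that $q>0.9\cos x$ throughout. By Lemma \ref{barrier}(c), $z+\sin x\le Y\le1.12$. So at a point where $q=0.9\cos x$,
\[
\cot Y\,(\sin x+q\sin z)\le Y\cot Y\le1-\tfrac13Y^2,\qquad \sin x\sin z\le\tfrac14Y^2 .
\]
The backward derivative of $q-0.9\cos x$ at such a point is therefore at least
\[
(0.1+0.3Y^2)\cos x-0.225Y^2\ge0.066-0.027Y^2>0 .
\]
This proves the claim, and so $q>0.9$ at the start of the turn. In the original coordinates, this and $p\cdot u=0$ say that at the point $(a_1,-b_1,0)$,
\begin{equation}\label{slope}
\frac{p_y}{\sin b_1}=\frac{p_z}{\sin a_1}>\frac{0.9\,p_x}{\sin1.12}.
\end{equation}

\emph{The initial turn.} The derivatives of the solution of \eqref{shoot} with respect to $\lambda$ satisfy
\[
\frac{dx_\lambda}{d\tau}=c\,\eta g^3\eta_\lambda,\qquad\frac{d\eta_\lambda}{d\tau}=-x_\lambda\cos x,\qquad(x_\lambda,\eta_\lambda)(0)=(0,1).
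\]
Suppose that $\eta_\lambda>0$ up to some value of $\tau$. On the initial interval where $\eta\ge0$ we then have $x_\lambda\ge0$ and $\eta_\lambda\le1$, and afterwards $x_\lambda$ decreases. Using $\eta\le\frac12(1-\sigma^2)$ and \eqref{gb}, we obtain
\[
x_\lambda\le0.775\sigma\qquad\text{and}\qquad x_\lambda\le\frac13+2.2\cdot\frac2{35}<0.46 .
\]
Consequently,
\[
\eta_\lambda\ge1-0.775\int_0^{\pi/2}\sigma\cos\sigma\,d\tau\ge1-0.775\Big(1-\frac13+\frac1{45}\Big)>0.466 .
\]
So $\eta_\lambda$ never vanishes, and these bounds hold on all of $[0,\pi/2]$.

The $\lambda$-derivative of $X$ at fixed $\tau$ differs from a solution of the variational equation by a multiple of $u$. Its scalar product with $p$, which equals
\[
N=p_xx_\lambda-\frac{p_y\eta_\lambda}{\sin Y},
\]
is therefore constant along the turn. Evaluating it at $\tau=\pi/2$ by means of \eqref{slope}, we get $N<0$, because $0.46\sin1.12<0.415<0.9\cdot0.466$.

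Now follow \eqref{adj} from $\tau=\pi/2$ back to $\tau=0$. While all components of $p$ are positive, $p_x$ and $p_z$ do not decrease. Neither does $p_y$ where $\eta<0$. Where $\eta\ge0$ we have $x_\lambda\ge0$, so $N<0$ prevents $p_y$ from vanishing. Hence $p$ stays positive up to and including $P$.
\end{proof}

The plane $\{x=0\}$ is transverse to the flow at $P$. In this plane, $W^s$ has normal $(p_y,p_z)$ at $P$, and its image under $R$ has normal $(p_y,-p_z)$. These vectors are independent by Lemma \ref{pos}. We have thus established the following.

\begin{theorem}\label{hetero}
The unstable manifold $R(W^s)$ of $(0,0,\pi)$ and the stable manifold $W^s$ of the origin intersect transversally along an orbit $\gamma$ through a point $P$ of the axis $\{x=0,\ z=\pi/2\}$.
\end{theorem}

\section{Orbits near the diagonal}
\label{sec.diag}

An orbit starting near $P$, but off $W^s$, approaches the origin and then follows the diagonal to $\pi d$ or to $-\pi d$. In this section we determine where it comes out.

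\subsection{A normal form}

Introduce the coordinates
\[
s=\tfrac13(x+y+z)\in\R,\qquad w=\tfrac23(x+\mu y+\mu^2z)\in\mathbb C .
\]
Then $x,y,z$ equal $s+\delta_j$ for $j=0,1,2$, where $\delta_j=\operatorname{Re}(\bar\mu^jw)$. We have $\frac23\sum\mu^j\delta_j=w$ and $\frac23\sum\mu^j\delta_j^2=\frac12\bar w^2$. Since $w'=\frac23\mu\sum\mu^j\sin(s+\delta_j)$, Taylor expansion gives
\begin{equation}\label{sw}
s'=\sin s+O(|w|^2),\qquad w'=\mu w\cos s-\frac\mu4\bar w^2\sin s+O(|w|^3).
\end{equation}
Here and in the next lemma, $O(|w|^k)$ is a real-analytic function that vanishes to order $k$ on the diagonal.

\begin{lemma}\label{nf}
There are real-analytic coordinates $\xi=s+O(|w|^2)$ and $v=w+O(|w|^3)$ on a tube $\{|\xi|\le2,\ |v|\le r_0\}$ in which \eqref{K} reads
\begin{equation}\label{normal}
\xi'=\sin\xi+\xi^2O(|v|^2),\qquad v'=\mu v\cos\xi-\frac\mu4\bar v^2\sin\xi+\xi\,O(|v|^3).
\end{equation}
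\end{lemma}

\begin{proof}
Near the origin, $W^s$ is a graph $s=f(w)$ with $f=O(|w|^2)$. Replacing $s$ by $\xi_1=s-f(w)$ preserves the form \eqref{sw}. On $\{\xi_1=0\}$ we have $w'=\mu w+O(|w|^3)$. The eigenvalues $\mu,\bar\mu$ are nonresonant and have negative real parts. By Poincar\'e's linearization theorem, an analytic change $v=w+O(|w|^3)$ turns this equation into $v'=\mu v$.

In the coordinates $(\xi_1,v)$ the system again has the form \eqref{sw}, and now both remainders vanish at $\xi_1=0$. So the equation for $v$ is as claimed, and
\[
\xi_1'=\sin\xi_1+\xi_1\alpha(v)+\xi_1^2O(|v|^2),\qquad\alpha=O(|v|^2).
\]
The function $\chi(v)=\int_0^\infty\alpha(e^{\mu t}v)\,dt=O(|v|^2)$ satisfies $\chi'=-\alpha+\xi_1O(|v|^2)$ along the flow. Hence $\xi=\xi_1e^{\chi(v)}$ satisfies the first equation in \eqref{normal}. Since $\xi-\xi_1=\xi\,O(|v|^2)$, the second equation keeps its form.
\end{proof}

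\subsection{The passage map}

Take $r_0$ small, so that $\xi'/\sin\xi$ is close to $1$ in the tube. Fix $r_1\le r_0/3$ such that $\gamma$ crosses the circle $\{\xi=0,\ |v|=r_1\}$, and let $\Pi\subset\{x=0\}$ be a small disc centered at $P$. The flow carries $\Pi$ diffeomorphically to a piece of the cylinder $|v|=r_1$. Writing the image point as $(\xi,v)=(h,r_1e^{i\theta})$, we obtain analytic coordinates $(\theta,h)$ on $\Pi$. In them $P=(\theta_*,0)$, and $\{h=0\}$ is the trace of $W^s$ through $P$.

We say that $f=O_1(|h|^\beta)$ if $|f|+|\partial_\theta f|+|h\partial_hf|\le C|h|^\beta$. Let
\[
\Omega=\frac{3\sqrt3}2,\qquad\nu=2\bar\mu-\mu=-\frac12-i\Omega .
\]
The constant that governs the passage is
\begin{equation}\label{I}
I=\int_0^\pi(\sin s)^\nu\,ds=\sqrt\pi\ \frac{\Gamma(\frac{\nu+1}2)}{\Gamma(\frac\nu2+1)} .
\end{equation}
It is not zero, since $\Gamma$ has neither zeros nor poles in the right half-plane.

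\begin{lemma}\label{passage}
Let $X=(\theta,h)$ be close to $P$, with $h\ne0$ and $\varsigma=\operatorname{sign}h$. There are a point $F(X)=(\hat\theta,\hat h)\in\Pi$ and a time $T(X)>0$, both smooth in $X$, such that
\begin{equation}\label{arrive}
\varphi_{T(X)}(X)=F(X)+\varsigma\pi d .
\end{equation}
The map $F$ is a local diffeomorphism, and
\begin{equation}\label{F}
\begin{aligned}
\hat h&=-h\,\big(1+O_1(|h|^{1/2})\big),\\
\hat\theta&=\theta+\frac{\varsigma r_1|I|}{2}\,|h|^{1/2}\sin\big(\Omega\log|h|-3\theta+\arg I\big)+O_1(|h|^{3/4}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We first follow the orbit to the plane $s=\varsigma\pi/2$, using $\xi$ as the independent variable. The quantity $\ell=\log v-\mu\log|\sin\xi|$ is conserved by the flow linearized along the diagonal. From \eqref{normal} we get
\begin{equation}\label{ell}
\frac{d\ell}{d\xi}=-\frac\mu4\,e^{2\bar\ell-\ell}\,|\sin\xi|^\nu+\mathcal R(\xi,v),\qquad|\mathcal R|+|v||D_v\mathcal R|\le C|v|^2 .
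\end{equation}
The initial value, at $\xi=h$, is $\ell_0=\log r_1+i\theta-\mu\log|\sin h|$.

As long as $|\ell-\ell_0|\le1$ and $|h|\le|\xi|\le2$, we have $|v|\le3r_1$ and $|v|\le C|h/\xi|^{1/2}$. The right-hand side of \eqref{ell} and its derivative in $\ell$ are then bounded by $C|h/\xi|^{1/2}$, whose integral is $O(|h|^{1/2})$. So the orbit stays in the tube until $|\xi|=2$.

Differentiating the integral form of \eqref{ell} with respect to $\theta$ or $\log|h|$ produces at most an additional boundary term of size $O(|h|)$. Gronwall's inequality therefore gives $\ell-\ell_0=O_1(|h|^{1/2})$, uniformly in $\xi$. Substituting this back, and using $|v|^2\le C|h/\xi|$ for the term $\mathcal R$, we find
\[
\ell(\xi)=\ell_0-\frac\mu4\,e^{2\bar\ell_0-\ell_0}\int_h^\xi|\sin\zeta|^\nu\,d\zeta+O_1(|h|^{3/4}).
\]

The orbit meets the plane $s=\varsigma\pi/2$ at some time $t(X)$, when $\xi=\varsigma\pi/2+O_1(|h|)$. At that point $\log w=\ell+O_1(|h|)$. Denoting this value of $\log w$ by $\Phi(X)$, we obtain
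\begin{equation}\label{Phi}
\Phi(\theta,h)=\log r_1+i\theta-\mu\log|h|-\frac{\varsigma\mu r_1I}{8}\,e^{-3i\theta}|h|^{-\nu}+O_1(|h|^{3/4}).
\end{equation}

On each side of $\{h=0\}$, and in the variables $(\theta,\log|h|)$, the map $\Phi$ is an $O_1(|h|^{1/2})$ perturbation of the same invertible affine map. So there is a unique nearby point $F(X)=(\hat\theta,\hat h)$ with $\operatorname{sign}\hat h=-\varsigma$ and $\Phi(F(X))=\Phi(X)$. The map $F$ is a local diffeomorphism, and both $\hat\theta-\theta$ and $\log|\hat h/h|$ are $O_1(|h|^{1/2})$. Inserting this into \eqref{Phi} gives
\[
i(\hat\theta-\theta)-\mu\log|\hat h/h|=-\frac{\varsigma\mu r_1I}{4}\,e^{-3i\theta}|h|^{-\nu}+O_1(|h|^{3/4}).
\]
Multiplying by $\bar\mu$ and taking imaginary parts yields \eqref{F}.

Translation by $\varsigma\pi d$ adds $\varsigma\pi$ to $s$ and does not change $w$. Therefore
\[
\varphi_{t(X)}(X)=\varphi_{t(F(X))}(F(X))+\varsigma\pi d .
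\]
Because this translation reverses time, \eqref{arrive} holds with $T(X)=t(X)+t(F(X))$.
\end{proof}

\section{Horseshoes and labyrinth walks}
\label{sec.horse}

Let $\mathcal E=\{\pm2\pi(0,1,0),\ \pm2\pi(1,0,1)\}$. These four steps generate a rectangular lattice in the plane $\{x=z\}$.

\subsection{Existence of a horseshoe}

\begin{theorem}\label{horse}
There are a disc $\Pi\subset\{x=0\}$ transverse to the flow \eqref{K}, a compact set $\Lambda\subset\Pi$, and constants $T_1,T_2>0$ with the following properties.
\begin{enumerate}[(a)]
\item The set $\Lambda$ is a hyperbolic invariant set of the first return map to $\Pi$ on $\T^3$, and this map on $\Lambda$ is conjugate to the full shift on $\mathcal E^{\Z}$. In particular, the flow has positive topological entropy.
\item The trajectory in $\R^3$ of the point with code $(e_k)_{k\in\Z}$ satisfies $X(t_k)\in\Lambda+m_k$, where $t_0=0$, $m_0=0$, and
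\[
m_{k+1}-m_k=e_k,\qquad T_1\le t_{k+1}-t_k\le T_2 .
\]
\item Every real-analytic first integral of \eqref{K} on $\T^3$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The disc $\Pi$ from \S\ref{sec.diag} is invariant under $R$. We study the map $G=R\circ F$. By Theorem \ref{hetero}, the functions $h$ and $\tilde h=h\circ R$ are coordinates near $P$, and $\partial_\theta\tilde h(\theta_*,0)\ne0$. Since $R$ interchanges them, we have $h(GX)=\tilde h(FX)$ and $\tilde h(GX)=\hat h$.

For a large integer $n$, put $\eps=e^{-2\pi n/\Omega}$ and $(h,\tilde h)=\eps(r,\rho)$. Then $\theta=\theta_*+O(\eps)$ and $\Omega\log|h|=\Omega\log|r|-2\pi n$. By \eqref{F}, the map $G$ takes the form
\begin{equation}\label{G}
(r,\rho)\mapsto\Big(\eps^{-1/2}\big[\psi(r)+O(\eps^{1/4})\big],\ -r+O(\eps^{1/2})\Big).
\end{equation}
The errors are in $C^1$ on compact subsets of $\{r\neq0\}$, and
\[
\psi(r)=K\operatorname{sign}(r)\,|r|^{1/2}\sin(\Omega\log|r|+\phi),
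\]
with $K=\frac12r_1|I|\,\partial_\theta\tilde h(\theta_*,0)\neq0$ and $\phi=\arg I-3\theta_*$. This is an anti-integrable limit in the sense of Aubry and Abramovici \cite{AA}, and we treat it by the usual contraction argument (see also \cite{Mo}).

Choose a zero $r_*>0$ of $\psi$, and let $B=[-2r_*,2r_*]$. The zeros $\pm r_*$ are simple. Let $J_\pm$ be small closed intervals centered at them, lying in the interior of $B$ and not containing $0$, on which $\psi'\neq0$. For large $n$ and all $(\hat r,\rho)\in B^2$, the relation $G(r,\rho)=(\hat r,\hat\rho)$ with $r\in J_\pm$ can be solved uniquely as
\[
r=U_\pm(\hat r,\rho)\in J_\pm,\qquad\hat\rho=V_\pm(\hat r,\rho)\in B .
\]
By \eqref{G}, the first derivatives of $U_\pm$ and $V_\pm$ are $O(\eps^{1/4})$. Fix $n$ so large that these functions are $\frac12$-Lipschitz in the maximum norm.

Given signs $(\varsigma_k)_{k\in\Z}$, the orbits of $G$ with $(r_k,\rho_k)\in J_{\varsigma_k}\times B$ for all $k$ are the solutions of
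\begin{equation}\label{fix}
r_k=U_{\varsigma_k}(r_{k+1},\rho_k),\qquad\rho_{k+1}=V_{\varsigma_k}(r_{k+1},\rho_k).
\end{equation}
The right-hand side is a contraction of $(B^2)^{\Z}$, so there is exactly one such orbit. Iterating \eqref{fix} shows that if two sign sequences agree at all indices within distance $j$ of $k$, then their $k$th points are within $C2^{-j}$ of each other. Thus $G$ has a compact invariant set $\Lambda$ on which it is conjugate to the full shift on two signs.

Tangent vectors and their images satisfy $\max\{|\delta r|,|\delta\hat\rho|\}\le\frac12\max\{|\delta\hat r|,|\delta\rho|\}$. So the cone $|\delta\rho|\le|\delta r|$ is invariant and expanded by $DG$, and the complementary cone is invariant and expanded by $DG^{-1}$. Hence $\Lambda$ is hyperbolic.

We now return to the flow. Let $X_0\in\Lambda$ and $X_k=G^kX_0$, so that $\varsigma_k=\operatorname{sign}h(X_k)$. By \eqref{arrive}, the trajectory of $X_0$ reaches $RX_1+\varsigma_0\pi d$ at time $T(X_0)$. The map $X\mapsto RX+\varsigma_0\pi d$ is a composition of two time reversals, so it commutes with the flow. After a further time $T(X_1)$, the trajectory is therefore at
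\[
R\big(F(X_1)+\varsigma_1\pi d\big)+\varsigma_0\pi d=X_2+\pi(\varsigma_0-\varsigma_1,\ \varsigma_0+\varsigma_1,\ \varsigma_0-\varsigma_1).
\]
The four pairs $(\varsigma_0,\varsigma_1)$ give exactly the four steps in $\mathcal E$. Since $T$ is continuous and positive on $\Lambda$, this proves (b).

On $\T^3$ this is the first return to $\Pi$, provided that $r_1$ and then $\Pi$ were chosen small and $n$ is large. Indeed, until it returns, the trajectory stays near compact arcs of $\gamma$ and $\gamma+\pi d$, or in thin tubes around diagonals. The orbit $\gamma$ passes through $P$ only once. The orbit $\gamma+\pi d$ joins different equilibria of $\T^3$, so it misses $P$. The diagonals miss $P$ because $x\equiv z\pmod\pi$ on them.

So the first return map on $\Lambda$ is $G^2$, which is conjugate to the shift on $\mathcal E^\Z$. By Abramov's formula the entropy of the flow is at least $(\log4)/T_2$, and (a) follows.

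Finally, let $H$ be an analytic first integral. It is constant on $\Lambda$, which contains a dense orbit. For each $\rho_0\in B$ and each sequence $(\varsigma_k)_{k\ge0}$, the one-sided version of \eqref{fix} has a solution, and this solution is asymptotic to an orbit in $\Lambda$. So $H$ takes the same constant value at infinitely many points of the analytic arc $J_+\times\{\rho_0\}$, and hence on the whole arc. Then $H$ is constant on $J_+\times B$ and on the open set swept out by its orbits. This proves (c).
\end{proof}

\begin{remark}\label{robust}
Hyperbolic sets persist under $C^1$-small perturbations. So (a) and (b) hold for all periodic vector fields $C^1$-close to $u$, for instance for $(A\sin z,B\sin x,C\sin y)$ with $A,B,C$ near $1$. Moreover, the codes built from the two blocks $(e,-e)$, with $e=2\pi(0,1,0)$ or $e=2\pi(1,0,1)$, give a \emph{compact} hyperbolic set in $\R^3$ with positive entropy. It follows that Thomas's damped system $X'=u(X)-\beta X$ has a horseshoe for all small $\beta>0$.
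\end{remark}

\subsection{Streamlines that follow a prescribed curve}

If the steps $e_k$ are chosen independently and uniformly, then the points $m_k$ in Theorem \ref{horse} form a simple random walk. We can also choose the steps so as to steer the streamline.

\begin{theorem}\label{shadow}
There are $c_0,C_0>0$ such that for every curve $Z:\R\to\{x=z\}$ with Lipschitz constant at most $c_0$, some solution of \eqref{K} satisfies $|X(t)-Z(t)|\le C_0$ for all $t\in\R$.
\end{theorem}

\begin{proof}
It suffices to prove this on $[0,\infty)$. We can then apply the result on $[-j,\infty)$ and pass to a subsequential limit as $j\to\infty$. After a lattice translation we may assume that $|Z(0)|\le12$.

Fix $e_*\in\mathcal E$ and put $e_k=e_*$ for $k<0$. Suppose that $e_0,\dots,e_{k-1}$ have been chosen. Let $\tilde t_k$ be the $k$th return time of the code obtained by continuing them with $e_*$, and let $D_k=Z(\tilde t_k)-m_k$. We choose $e_k\in\mathcal E$ to maximize $e_k\cdot D_k$.

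The function $T$ is Lipschitz on $\Lambda$, and points whose codes agree on long intervals are exponentially close. Summing a geometric series, we see that the return times $t_k$ of the final code satisfy $|t_k-\tilde t_k|\le C_1$, with $C_1$ independent of $k$ and $Z$. Take $c_0=(T_2+2C_1)^{-1}$. Then $|Z(\tilde t_{k+1})-Z(\tilde t_k)|\le1$.

We have $e_k\cdot D_k\ge\sqrt2\pi|D_k|$ and $|e_k|^2\le8\pi^2$. These imply that $|D_k-e_k|\le|D_k|-1$ whenever $|D_k|\ge12$, and in that case $|D_{k+1}|\le|D_k|$. By induction, $|D_k|\le22$ for all $k\ge0$. For $t\in[t_k,t_{k+1}]$, the points $X(t)$ and $Z(t)$ are within a bounded distance of $m_k$ and $Z(\tilde t_k)$, respectively. The claim follows.
\end{proof}

\section{Concluding remarks}
\label{sec.conc}

We have shown that the Kolmogorov flow is chaotic and that its streamlines perform arbitrary lattice walks. Two features seen in simulations are not captured by our results. Each of our horseshoes moves in a single plane, and each has zero volume. The computations in \cite{KLX,SC} suggest the following stronger statements.

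\begin{conjecture}
The flow \eqref{K} has a transitive hyperbolic set on $\T^3$ whose mean velocities fill a neighborhood of the origin in $\R^3$.
\end{conjecture}

\begin{conjecture}
The flow \eqref{K} has positive Lyapunov exponents on a set of positive volume.
\end{conjecture}

The first conjecture would follow from transverse heteroclinic connections, in both directions, between the horseshoes belonging to two different planes. Finding them seems to require information about invariant manifolds far from the cycles used here.

The ABC flow with $A=B=C=1$ also has an invariant diagonal and is also reversed by translation by $\pi d$. In that flow, however, the linearized passage along the diagonal rotates by the angle $\sqrt3\pi/2$. An orbit arriving along a heteroclinic connection therefore need not leave along one, and our argument does not apply. Whether a horseshoe in that flow can be found without a computer is a natural next question.

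\end{document}
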